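\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\bh}{\mathbf h}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{The energy identity for the Sacks-Uhlenbeck flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\alpha$-flow of Hong and Yin from a closed surface into an arbitrary closed manifold. For every smooth initial map, we prove that no energy is lost in necks as $\alpha\to1$, uniformly in time. Hence the concentrated energy is a sum of energies of harmonic spheres at all but countably many times. As an application, the $\alpha$-harmonic maps produced by the flow satisfy the energy identity, although this identity is false for general $\alpha$-harmonic maps.
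\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian surface of area $|M|$ and let $N\subset\R^L$ be a smooth closed manifold. Harmonic maps from $M$ to $N$ are the critical points of $E(u)=\int_M|\nabla u|^2$. To find them, Sacks and Uhlenbeck \cite{SU} used the functionals
\[
E_\alpha(u)=\int_M(1+|\nabla u|^2)^\alpha,\qquad\alpha>1 .
\]
As $\alpha\to1$, critical points with bounded $E_\alpha$ subconverge to a harmonic map away from finitely many points, where harmonic spheres bubble off. The \emph{energy identity} says that the limit map and the spheres account for all of the energy.

For $\alpha$-harmonic maps this identity needs additional hypotheses. It holds for minimizers in a fixed homotopy class (Chen and Tian \cite{CT}), and for suitable min-max sequences or under an entropy condition (Jost \cite{J}, Lamm \cite{La}). It also holds for spheres and homogeneous targets (Li and Zhu \cite{LZ}, Bayer and Roberts \cite{BR}), and under an index bound if $N$ has positive Ricci curvature (Li, Liu and Wang \cite{LLW}). See Gao and Zhu \cite{GZ} for a recent account and for free boundary versions. Li and Wang proved a weighted identity \cite{LW1} and showed that the true identity is false in general \cite{LW2}.

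On the parabolic side, Hong and Yin \cite{HY} introduced the $\alpha$-flow
\begin{equation}\label{flow}
\partial_tu=\Delta u+(\alpha-1)\frac{\nabla|\nabla u|^2\cdot\nabla u}{1+|\nabla u|^2}+A(u)(\nabla u,\nabla u),\qquad u(0)=u_0,
\end{equation}
where $A$ is the second fundamental form of $N$. For smooth $u_0$ and $\alpha$ near $1$, they obtained a global smooth solution $u_\alpha$, which subconverges to an $\alpha$-harmonic map as $t\to\infty$. They proved that as $\alpha\to1$ the solutions subconverge to a weak solution of the harmonic map flow. The convergence is smooth off a closed set of locally finite parabolic $2$-dimensional measure, with finite time slices. Their theorem does not identify the energy carried by this set, and they derived an energy identity only for minimizing sequences.

In this paper we prove the energy identity for \eqref{flow} with no condition on $N$, on $u_0$ or on the times. A \emph{profile} of a sequence $f_k:M\to N$ is a nonconstant weak limit $\R^2\to N$ of $f_k(\exp_{x_k}(r_k\,\cdot))$ with $r_k\to0$. Two profiles are identified if $r_k/r_k'+r_k'/r_k+d(x_k,x_k')/r_k$ is bounded.

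\begin{thm}\label{main}
Let $u_0:M\to N$ be smooth and let $u_\alpha$ solve \eqref{flow}.

(i) Let $\alpha_k\to1$ and let $t_k\ge0$ be arbitrary. Along a subsequence, $u_{\alpha_k}(t_k)$ has a weak limit $v_0$ and at most countably many distinct profiles $v_1,v_2,\dots$ such that
\begin{equation}\label{identity}
\lim_{k\to\infty}E_{\alpha_k}(u_{\alpha_k}(t_k))-|M|=\lim_{k\to\infty}E(u_{\alpha_k}(t_k))=E(v_0)+\sum_{j\ge1}E(v_j).
\end{equation}
If $\|\partial_tu_{\alpha_k}(t_k)\|_{L^2}$ is bounded, there are finitely many profiles and they are harmonic spheres.

(ii) We have
\[
\lim_{\alpha\to1}\ \sup_{M\times[0,\infty)}(1+|\nabla u_\alpha|^2)^{\alpha-1}=1 .
\]
\end{thm}

This gives the following sharpening of the convergence theorem \cite[Theorem 1.2]{HY}.

\begin{thm}\label{defect}
Every sequence $\alpha_k\to1$ has a subsequence along which $u_{\alpha_k}$ converges to a weak solution $u$ of the harmonic map flow and, for every $t$,
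\[
(1+|\nabla u_{\alpha_k}(t)|^2)^{\alpha_k}dx\rightharpoonup(1+|\nabla u(t)|^2)\,dx+\nu_t ,
\]
where the measures $\nu_t\ge0$ have the following properties.

(i) For all but countably many $t$, $\nu_t$ is a finite sum $\sum_{i,j}E(\omega_{ij})\,\delta_{p_i}$. Here the $\omega_{ij}:S^2\to N$ are the harmonic spheres which bubble off from $u_{\alpha_k}(t)$ at $p_i$ along a further subsequence.

(ii) If $\Omega$ is open and $u$ is smooth on $\Omega\times[s,t]$, then $\nu_t\le\nu_s$ on $\Omega$. Thus the atoms do not move while $u$ is smooth.
\end{thm}

Since Theorem \ref{main} is uniform in time, it applies at $t=\infty$.

\begin{cor}\label{cor}
For each $\alpha$, let $\bar u_\alpha$ be any $\alpha$-harmonic map which is a limit of $u_\alpha(t_i)$ with $t_i\to\infty$. Then every sequence $\bar u_{\alpha_k}$ with $\alpha_k\to1$ has a subsequence which satisfies the energy identity.
\end{cor}

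\begin{rem}
One cannot replace the fixed initial map by a bound on $E_\alpha$, because the examples of \cite{LW2} are stationary solutions. For such general data we prove that the neck energy never increases (Theorem \ref{mono}). We make no claim about the lengths of necks, and we do not decide whether $u$ is Struwe's solution \cite{St}.
\end{rem}

The difficulty is that a shrinking bubble may travel very far in $N$, as in Topping's examples \cite{T}, and so stretch a neck which stores energy. We show that this could only happen while the energy of the bubbles sweeps out a set of positive measure consisting of critical values. Sard's theorem excludes this. The main estimate, Proposition \ref{key}, is needed because a bubble can exchange energy with its surroundings infinitely often and at infinitely many scales.

For the harmonic map flow itself, the identity along well chosen times is due to Qing \cite{Q} and to Ding and Tian \cite{DT}. Jendrej, Lawrie and Schlag \cite{JLS} proved it along all sequences of times when $N=S^2$. We borrow their idea of a counterexample of least energy. Their argument uses the discreteness of the energies of harmonic spheres, which fails for general $N$ \cite{LW2}. Our treatment of the stress-energy tensor follows that of Lin and Wang \cite{LinW} for the Ginzburg-Landau flow. Detecting profiles by wavelet coefficients goes back to G\'erard \cite{G} and Jaffard \cite{Ja}.

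In Section \ref{sec:limit} we study limits of rescaled flows. In Section \ref{sec:bubble} we introduce the total energy of the profiles, and in Section \ref{sec:key} we prove the main estimate. The monotonicity of the neck energy is proved in Section \ref{sec:mono}, and the results above are deduced in Section \ref{sec:app}.

\section{Limits of rescaled flows}\label{sec:limit}

In Sections \ref{sec:limit}--\ref{sec:mono}, $u_k$ is any sequence of global smooth solutions with $\alpha=\alpha_k\to1$ and $E_{\alpha_k}(u_k(0))\le E_0$. We write $\dot u=\partial_tu$ and $\tau(f)=\Delta f+A(f)(\nabla f,\nabla f)$. Put
\[
w=(1+|\nabla u|^2)^{\alpha-1},\qquad e=(1+|\nabla u|^2)^\alpha-1\ge w|\nabla u|^2 .
\]
The equation reads $w\dot u=\dv(w\nabla u)+wA(u)(\nabla u,\nabla u)$, and it implies
\begin{align}
\partial_te&=2\alpha\dv(w\,\dot u\cdot\nabla u)-2\alpha w|\dot u|^2,\label{energy}\\
\dv\Big(w\,du\otimes du-\frac{e}{2\alpha}\,g\Big)&=w\,\dot u\cdot du .\label{stress}
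\end{align}

To avoid repeated extraction of subsequences, we take all limits in $k$ along a fixed free ultrafilter. Countably many such limits can always be realized along a subsequence. Bold letters denote sequences, and inequalities between them are meant for a set of $k$ in the ultrafilter. We write $\br\ll\br'$ if $\lim r_k/r_k'=0$, $\br\lesssim\br'$ if this limit is finite, and $\br\sim\br'$ if it is finite and positive. A \emph{time} is a sequence $\bt$ with $\lim t_k\in(0,\infty]$.

A \emph{frame} is a pair $(\bx,\br)$ with $x_k\in M$ and $0<r_k\le1$. Two frames are equivalent if $\br\sim\br'$ and $d(\bx,\bx')\lesssim\br$. For space-time frames $(\bx,\br,\bt)$ we also require $|\bt-\bt'|\lesssim\br^2$. If $\br\ll1$, we rescale by $(y,s)\mapsto(\exp_{x_k}(r_ky),t_k+r_k^2s)$, and the limit domain is $X=\R^2$. If $\br\sim1$, we only translate time, and $X=M$.

The rescaled maps satisfy \eqref{energy} and \eqref{stress} with $w=(r_k^2+|\nabla u|^2)^{\alpha-1}$ and $e=(r_k^2+|\nabla u|^2)^\alpha-r_k^{2\alpha}$. The measures $e\,dx$ and $w|\dot u|^2dx\,dt$ are the original ones multiplied by $r_k^{2\alpha-2}\le1$. Note that $e\ge|\nabla u|^2-(\alpha-1)$.

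The rescaled maps converge in $L^2_{loc}$, locally uniformly in time. We call the limit $v$ a \emph{limit flow}, and we call $v(0)$ the profile of the frame at time $\bt$, now allowing constants and $X=M$. Let $\mu_t$ and $\cD$ be the limits of the rescaled measures $e(t)\,dx$ and $2\alpha w|\dot u|^2dx\,dt$. Let $\Sigma$ be the set of points having no space-time neighbourhood on which the rescaled gradients are bounded.

\begin{lem}\label{limit}
There is $\varepsilon_0>0$ such that every limit flow has the following properties.

(i) $\Sigma$ is closed and its time slices $\Sigma_t$ are finite. Off $\Sigma$, $v$ is a smooth solution of $\dot v=\tau(v)$, the gradients converge locally uniformly and the time derivatives converge in $L^2_{loc}$. We have $\mu_t\ge|\nabla v(t)|^2dx$, with equality off $\Sigma_t$. If $x\in\Sigma_t$, then $\liminf_{s\uparrow t}\mu_s(B_\delta(x))\ge\varepsilon_0$ for all $\delta>0$.

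(ii) $v$ is a weak solution, and $v(t)\in W^{2,2}_{loc}$ for almost every $t$. For $s<t$ and $\phi\in C_c^\infty(X)$,
\begin{equation}\label{balance}
\mu_t(\phi)-\mu_s(\phi)=-2\int_s^t\!\!\int\big(\dot v\cdot\nabla_{\nabla\phi}v+\phi|\dot v|^2\big)-\gamma_{s,t}(\phi).
\end{equation}
Here $\gamma_{s,t}\ge0$ is supported in $\bigcup_{s\le t'\le t}\Sigma_{t'}$ and is at most the projection of $\cD|_{X\times[s,t]}$ to $X$.

(iii) $\|\tau(v(0))\|_{L^2}^2\le\lim r_k^2\|\dot u_k(t_k)\|_{L^2}^2$, and $v(0)\in W^{2,2}_{loc}$ if this is finite. The inequality also holds on subdomains, and its left side may be summed over inequivalent frames of scale $\br$.
\end{lem}

\begin{proof}
We use the small energy estimate of \cite[Lemmas 2.3, 2.4 and the proof of Theorem 1.1]{HY}, which is uniform in the scale and in $\alpha$ near $1$. If the Dirichlet energy on a unit disc stays below $2\varepsilon_0$ for a unit time, then the gradient is bounded on a smaller backward cylinder. A gradient bound gives interior $L^8$ bounds for $\nabla^2u$ and $\dot u$, hence a H\"older bound for $\nabla u$.

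So off $\Sigma$ the gradients converge, and the second term on the right of \eqref{flow} tends to $0$ in $L^2_{loc}$. The linear $L^2$ estimate gives the convergence of $\dot u_k$. There $\lim w\le1$, with equality where $\nabla v\neq0$, and $\dot v=\tau(v)=0$ almost everywhere on $\{\nabla v=0\}$. So $w$ disappears from all limits off $\Sigma$. By \eqref{energy},
\[
\int_{B_{\delta/2}}e(t)\le\int_{B_\delta}e(s)+CE_0\delta^{-2}(t-s)\qquad(s<t).
\]
With the small energy estimate, this gives the lower bound in (i), and so $\Sigma_t$ is finite.

A finite set has zero capacity. Thus a finite energy map with $L^2$ tension off a finite set is a weak solution across it, and such a solution lies in $W^{2,2}_{loc}$ \cite{R}. This proves the first part of (ii). It also proves (iii), if we pass to the limit off $\Sigma_0$ in the divergence form of the equation at time $0$.

The tensor in \eqref{stress} is bounded in $L^\infty_tL^1_x$ and the right side is bounded in $L^2_tL^1_x$. Their limits therefore disintegrate in time. For almost every $t$ they are
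\[
dv\otimes dv-\tfrac12|\nabla v|^2g+\sum S_i\delta_{x_i}\qquad\text{and}\qquad\dot v\cdot dv+\sum c_i\delta_{x_i},
\]
with $x_i\in\Sigma_t$. The absolutely continuous parts satisfy \eqref{stress} by themselves, since $v(t)\in W^{2,2}_{loc}$. Hence $\dv(S_i\delta_{x_i})=c_i\delta_{x_i}$, which forces $S_i=0$ and $c_i=0$. Now \eqref{balance} is the limit of \eqref{energy}.
\end{proof}

If $\dot v=0$ on an interval of positive length, then $v$ is harmonic on the closure of that interval. A nonconstant harmonic map $\R^2\to N$ of finite energy extends to $S^2$ and has energy at least $\varepsilon_0$, after decreasing $\varepsilon_0$ \cite{SU}.

Seen from a frame of much larger scale, a nonconstant limit flow sits at a point of $\Sigma$ or at infinity. So for inequivalent frames with nonconstant limits, compact subsets of the complements of their sets $\Sigma$ correspond to disjoint sets. Summing over inequivalent frames, we get
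\begin{equation}\label{sums}
\sum E(v(0))\le\lim E(u_k(t_k)),\qquad\sum\iint|\dot v|^2\le\lim\iint|\dot u_k|^2 .
\end{equation}
The second inequality holds on any sequence of time intervals, and both hold on subdomains.

\section{The energy of the profiles}\label{sec:bubble}

\subsection{Critical values}
Let $\cE$ be the set of numbers in $[0,E_0]$ of the form $E(\omega_0)+\dots+E(\omega_n)$, where $\omega_0:M\to N$ and $\omega_1,\dots,\omega_n:S^2\to N$ are harmonic, possibly constant.

\begin{lem}\label{sard}
$\cE$ is compact and has measure zero.
\end{lem}

\begin{proof}
Compactness follows from the energy gap and the energy identity for harmonic maps \cite{J,P}. Fix $n$ and consider harmonic maps from the disjoint union of $M$ and $n$ spheres. Near each of them, the Lyapunov-Schmidt reduction \cite[\S3.13]{Si} gives a smooth function on an open subset of the kernel of the Jacobi operator. The energy of every $C^3$-close harmonic map is a critical value of this function. Countably many such neighbourhoods cover all harmonic maps, so Sard's theorem applies.
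\end{proof}

\subsection{A continuous approximation}
For a bounded function $f$ of finite energy on $M$ or $\R^2$, set
\[
Wf(x,r)=2r^2\Delta e^{r^2\Delta}f(x),\qquad d\mathfrak m=r^{-3}dx\,dr .
\]
The spectral theorem gives $\int|Wf|^2d\mathfrak m=E(f)$ and
\begin{equation}\label{spectral}
\int_{r\ge h}|Wf|^2d\mathfrak m+\sup_{r\ge h}|Wf|^2\le\frac C{h^2}\|f\|_2^2,\qquad\int_{r\le h}|Wf|^2d\mathfrak m\le2h^2\|\Delta f\|_2^2 .
\end{equation}
For $\theta>0$, split $E=\cB_\theta+\cL_\theta$ with
\[
\cB_\theta(f)=\int(|Wf|^2-\theta^2)_+\,d\mathfrak m,\qquad\cL_\theta(f)=\int\min(|Wf|^2,\theta^2)\,d\mathfrak m .
\]
The square root of $\cL_\theta$ is subadditive, also if we restrict the integral to a subset.

Let $f_k$ be functions on $M$ which are uniformly bounded and have bounded energy. Then $Wf_k$ is uniformly Lipschitz for the metric $r^{-2}(g+dr^2)$. Hence $\{|Wf_k|\ge\theta\}$ is covered by $C(\theta)$ unit balls of this metric. In each frame $Wf_k$ converges locally uniformly to $Wv$, where $v$ is the profile, because the rescaled heat kernels converge with Gaussian bounds. Therefore
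\begin{equation}\label{thresh}
\lim\cB_\theta(f_k)=\sum_{\text{frames}}\cB_\theta(v).
\end{equation}

\begin{lem}\label{tight}
For every $\delta>0$ there are $\theta_0,\lambda_0>0$ with the following property. Let $f$ be a $W^{2,2}_{loc}$ map into $N$, defined on $M$ or on a countable disjoint union of planes. If $E(f)\le E_0$ and $h\|\tau(f)\|_2\le1$, then
\[
\int_{r\le\lambda_0h}\min(|Wf|^2,\theta_0^2)\,d\mathfrak m\le\delta .
\]
In particular, $\cL_{\theta_0}(f)\le\delta$ if $f$ is harmonic. For a fixed cut-off function $\chi$, the same holds for $\chi f$, if $f$ satisfies the hypotheses on a fixed neighbourhood of the support of $\chi$.
\end{lem}

\begin{proof}
Suppose that $f_n,h_n$ are counterexamples with $\theta_n,\lambda_n\to0$. Rescale so that $h_n=1$, except when the domain or support is compact and $h_n\ge1$. In either case $\|\tau(f_n)\|_2\le1$.

Only boundedly many disjoint unit discs carry energy $\varepsilon_0$. Away from them, the small energy estimate bounds $\nabla^2f_n$ in $L^2$. Near them we use the theorem of Ding and Tian \cite{DT}: maps with bounded energy and with tension bounded in $L^2$ are, along a subsequence and up to an error tending to zero in energy, the sum of their weak limit and finitely many rescaled harmonic spheres. Thus
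\[
f_n=g_n+\sum_j\omega_{j,n}+o(1)
\]
in energy, where $\|\Delta g_n\|_2\le C$ and each $\omega_{j,n}$ is a rescaling of a fixed sphere minus a constant. The function $\chi f_n$ decomposes in the same way.

We have $\cL_{\theta_n}(\omega_{j,n})\to0$ by dominated convergence. The contribution of $g_n$ tends to zero by \eqref{spectral}, or by the precompactness of $g_n$ in $W^{1,2}$ in the case where we did not rescale. Subadditivity gives a contradiction.
\end{proof}

\subsection{Cylinders}
A \emph{disc cylinder} consists of geodesic discs $U=B_{\brho}(\bx)$, with radii less than half the injectivity radius, and times $\ba\le\bb$ with $\bb-\ba\lesssim\brho^2$. We require that the limit flow $v_0$ of $(\bx,\brho,\ba)$ have no point of $\Sigma$ on $\partial U$ during the limiting closed time interval. We also allow the cylinder $U=M$, $\brho=1$, with arbitrary $\ba\le\bb$.

For $\bt\in[\ba,\bb]$, let $\cB(\bt)$ be the energy in $U$ of the profile at scale $\brho$, plus the energies of all profiles in $U$ at scales $\ll\brho$. Define
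\[
D(\bs,\bt)=2\lim\int_{s_k}^{t_k}\!\!\int_U|\dot u_k|^2
\]
and
\[
V(\bs,\bt)=\cB(\bs)-\cB(\bt)-D(\bs,\bt)+2\iint_{\partial U}\dot v_0\cdot\partial_nv_0 ,
\]
where the last integral is over the limit of $[\bs,\bt]$ and is absent if $U=M$. Thus $V$ is the energy which leaves the profiles without being dissipated. It is additive in time and in space, and it vanishes on regions which do not meet $\Sigma$.

We use the clock
\[
\sigma(\bt)=D(\ba,\bt)+\lim(t_k-a_k)/\rho_k^2,
\]
omitting the last term if $U=M$. It takes all values in $[0,\sigma(\bb)]$, since it is a limit of continuous functions.

\begin{lem}\label{cont}
$\cB(\bt)$ depends only on $\sigma(\bt)$. As a function of $\sigma$, it is lower semicontinuous, and
\[
\liminf_{\sigma'\uparrow\sigma}\cB(\sigma')=\cB(\sigma)\qquad\text{for }\sigma>0 .
\]
\end{lem}

\begin{proof}
For a disc cylinder, multiply $u_k$ by a fixed cut-off function at scale $\brho$, supported in $U$ and equal to $1$ near $\Sigma\cap U$. This changes $\cB$ by a continuous function of $\sigma$. We keep the notation $u_k$ and put $\cB_\theta(\bt)=\lim\cB_\theta(u_k(t_k))$. By \eqref{thresh}, $\cB_\theta(\bt)\uparrow\cB(\bt)$ as $\theta\downarrow0$.

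{\bf Claim.} Given $\delta>0$, for every small $\theta$ there is $\eta>0$ such that $|\cB_\theta(\bs)-\cB_\theta(\bt)|\le\delta$ whenever $|\sigma(\bs)-\sigma(\bt)|<\eta$.

If this fails for some $\theta$, a diagonal argument gives solutions $u_n$ from our sequence and intervals $[s_n,t_n]$ of length $h_n^2$ with the following properties. The clock advances by at most $\eta_n\to0$, and $\cB_\theta$ changes by more than $\delta$. For a disc cylinder, $h_n/\rho_n\to0$. On these intervals $\|u_n(t)-u_n(s_n)\|_2^2\le\eta_nh_n^2$. By \eqref{spectral}, the change of $Wu_n$ on $\{r\ge\eta_n^{1/4}h_n\}$ tends to zero, both uniformly and in $L^2(\mathfrak m)$.

Only boundedly many dyadic scales contain a point where $|Wu_n(s_n)|\ge\theta/2$. So we can find $r_n$ and $K_n\to\infty$ with $[r_n/K_n,K_nr_n]\subset[\eta_n^{1/4}h_n,h_n]$ such that $|Wu_n(t)|<\theta$ on this range of scales for all $t\in[s_n,t_n]$. The continuous function
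\[
\beta_n(t)=\int_{r\le r_n}(|Wu_n(t)|^2-\theta^2)_+\,d\mathfrak m
\]
then changes by at least $\delta/2$ on $[s_n,t_n]$.

At any times $t_n'\in[s_n,t_n]$, a limit flow of scale $\ll h_n$ is static on a half-line, so its profile is harmonic. Hence $\lim\beta_n(t_n')$ is a finite sum $\sum\cB_\theta(\omega_i)$ over harmonic maps. By Lemma \ref{tight}, its distance from $\cE$ tends to zero with $\theta$, uniformly. For small $\theta$, the intermediate value theorem now contradicts Lemma \ref{sard}. This proves the Claim.

The Claim implies lower semicontinuity, and by symmetry that $\cB$ depends only on $\sigma$. For the last assertion, fix $\bt$ and $\delta$. Take $\theta_0,\lambda_0$ from Lemma \ref{tight}, and let $\eta=\min(1,\delta\lambda_0^2)$. Choose times $\bs_n$ such that $\sigma(\bs_n)$ increases strictly to $\sigma(\bt)$ and $\sigma(\bs_1)>\sigma(\bt)-\eta$.

There are a time $\bt^*\in[\bs_1,\bt]$ and intervals $J=[\bs_m,\bs_n]$, with $m<n$ arbitrarily large, such that $\operatorname{dist}(\bt^*,J)\le|J|$. Indeed, suppose first that for some $i$ and every $m>i$ there is $n>m$ with $\bs_n-\bs_m\ge\bs_m-\bs_i$. Then take $\bt^*=\bs_i$. Otherwise, for every $m$ there is $n>m$ such that $\bs_l-\bs_n\le\bs_n-\bs_m$ for all $l$. Then take a diagonal sequence $t^*_k=s_{l(k),k}$, with $l(k)\to\infty$ so slowly that $\bs_n\le\bt^*\le\bs_n+(\bs_n-\bs_m)$ for all these pairs.

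Fix $\theta\le\theta_0$ so small that the Claim applies and $\cB(\bt^*)-\cB_\theta(\bt^*)\le\delta$. Let $\bh^2=|J|$, and choose $\bs\in J$ with $h_k^2\|\dot u_k(s_k)\|^2_{L^2(U)}\le1$. Then $\cB(\bs)-\cB_\theta(\bs)$ is the sum of $\cL_\theta$ over the profiles at $\bs$. We split it at the scale $\lambda_0\bh$.

The lower part is at most $C\delta$, by Lemma \ref{limit}(iii) and Lemma \ref{tight}. For the upper part we compare with the profiles of the same frames at $\bt^*$. Since $\|u_k(s_k)-u_k(t^*_k)\|_2^2\le2\eta h_k^2$, subadditivity and \eqref{spectral} bound it by $2\delta+C\eta\lambda_0^{-2}\le C\delta$. If $m$ is large, the Claim gives
\[
\cB(\bs)\le\cB_\theta(\bs)+C\delta\le\cB_\theta(\bt)+C\delta\le\cB(\bt)+C\delta .
\]
Here $\sigma(\bs)<\sigma(\bt)$, and $\sigma(\bs)$ is as close to $\sigma(\bt)$ as we wish.
\end{proof}

\section{The energy away from a concentration point}\label{sec:key}

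We consider a limit flow at times when it has small energy outside one point. Between two such times, a bubble may come out of that point and collapse again. We show that the total energy exchanged in this way is controlled by the dissipation of the limit flow itself. A \emph{gap} of a closed set of times is a component of its complement lying between two points of the set.

\begin{prop}\label{key}
There are $c_0>0$ and $C$, depending only on $M$ and $N$, with the following properties.

(a) Let $v$ be a limit flow on $\R^2$, let $I=(T_-,T_+)$, and suppose that $\cD(\R^2\times I)\le c_0$. Let $Z$ be relatively closed in $I$, and suppose that there are points $x(s)$ with
\begin{equation}\label{hyp}
\mu_s(\R^2\setminus\{x(s)\})\le c_0,\qquad|x(s)-x(s')|\le\tfrac1{10}|s-s'|^{1/2}\qquad(s,s'\in Z).
\end{equation}
Put $F(s)=E(v(s))+2\int_{T_-}^s\|\dot v\|_2^2$ and $d=\int_I\|\dot v\|_2^2$. For $s<s'$ in $Z$,
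\begin{equation}\label{jump}
F(s')-F(s)=\sum_{\text{gaps }(a,b)\subset(s,s')}\big(F(b)-F(a)\big).
\end{equation}
Moreover,
\begin{equation}\label{BV}
\sup_ZF+\sum_{\text{gaps}}|F(b)-F(a)|\le C\big(d+E(v(T_+))\big),
\end{equation}
where $E(v(T_+))$ is omitted if $T_+=\infty$.

(b) Let $U$ be a disc in $\R^2$ or $M$ such that $\Sigma$ does not meet $\partial U\times I$. Suppose that the hypotheses hold with $U$ in place of $\R^2$, the second inequality in \eqref{hyp} being required only for nearby times. Then \eqref{jump} holds, with an absolutely convergent sum, for
\[
F(s)=\int_U|\nabla v(s)|^2+2\int_{T_-}^s\Big(\int_U|\dot v|^2-\int_{\partial U}\dot v\cdot\partial_nv\Big).
\]
\end{prop}

\subsection{Two lemmas}
The first lemma is valid in both directions of time.

\begin{lem}\label{move}
Assume the hypotheses of (a), with $c_0$ small. Let $\zeta\ge0$ be Lipschitz with $\zeta^2\in C_c^\infty$. If $J$ is the interval between $s,t\in I$, then
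\begin{equation}\label{wass}
\|\zeta\nabla v(t)\|_2^2\le C\mu_s(\zeta^2)+C\Big(\|\nabla\zeta\|_\infty\int_J\|\dot v\|_2\Big)^2+C\int_J\|\zeta\dot v\|_2^2 .
\end{equation}
If $s\in Z$ and $r>\frac1{10}|t-s|^{1/2}$, then
\begin{equation}\label{locate}
\mu_t(\R^2\setminus B_r(x(s)))\le Cc_0,\qquad\Sigma_t\subset B_r(x(s)).
\end{equation}
\end{lem}

\begin{proof}
Let $m$ be the supremum of $\mu_{t'}(\zeta^2)$ over $t'\in J\setminus\{t\}$. In \eqref{balance} with $\phi=\zeta^2$, the flux term is at most $4\|\nabla\zeta\|_\infty\sqrt m\int_J\|\dot v\|_2$. If $t>s$, the term $\gamma$ has a good sign. If $t<s$ and $x\in\Sigma_{t'}$ with $t<t'\le s$, then $\varepsilon_0\zeta(x)^2\le m$ by Lemma \ref{limit}(i). So the term $\gamma$ is at most $c_0m/\varepsilon_0$, and it can be absorbed. This bounds $m$, and \eqref{wass} follows by weak lower semicontinuity.

By exhaustion, \eqref{balance} also holds for $\phi=\zeta^2$ where $\zeta$ is $0$ on $B_{r/2}(x(s))$ and $1$ outside $B_r(x(s))$. Now $\gamma(\phi)\le c_0$, and the same computation gives the first part of \eqref{locate}. The second part follows from Lemma \ref{limit}(i).
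\end{proof}

The second lemma says that the nonlinearity of a concentrated bubble is small as a distribution.

\begin{lem}\label{weak}
For every $\kappa>0$ there are $q_\kappa>0$ and $C_\kappa$ such that the following holds. If $f\in W^{2,2}(B_2,N)$ and $Q=\int_{B_2}|x|^2|\nabla f|^2\le q_\kappa$, then
\[
\Big|\int A(f)(\nabla f,\nabla f)\cdot\phi\Big|\le\big(\kappa\sqrt Q+C_\kappa\|\tau(f)\|_2\big)\|\phi\|_{C^3}
\]
for all $\phi$ supported in $B_{3/2}$.
\end{lem}

\begin{proof}
Let $\bar f$ be the mean of $f$ on $B_2\setminus B_1$. The Hardy and Poincar\'e inequalities give $\|f-\bar f\|_{L^2(B_2)}\le C\sqrt Q$. Also
\begin{equation}\label{pair}
\int A(f)(\nabla f,\nabla f)\cdot\phi=\int\tau(f)\cdot\phi-\int(f-\bar f)\cdot\Delta\phi .
\end{equation}
So if the lemma fails, there are $f_n$ and $\phi_n$ with $Q_n\to0$, $\|\tau(f_n)\|_2=o(\sqrt{Q_n})$ and $\|\phi_n\|_{C^3}=1$, for which \eqref{pair} exceeds $\kappa\sqrt{Q_n}$.

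Let $h$ be a weak $L^2$ limit of $h_n=(f_n-\bar f_n)/\sqrt{Q_n}$. On each annulus the energy of $f_n$ is $O(Q_n)$. By the small energy estimate, $h_n\to h$ in $W^{1,2}_{loc}(B_2\setminus\{0\})$, and $h$ is a harmonic function there. Since $h\in L^2$, we have $h=h_0+m\log|x|$ with $h_0$ harmonic on $B_2$.

Let $\eta(r)$ be a decreasing cut-off function equal to $1$ near $0$. The Pohozaev identity gives
\[
\int r\eta'\big(|\partial_rf_n|^2-r^{-2}|\partial_\theta f_n|^2\big)=-2\int\eta\,\tau(f_n)\cdot r\partial_rf_n=o(Q_n).
\]
Divided by $Q_n$, the left side tends to $-2\pi|m|^2$. Hence $m=0$. We may assume $\phi_n\to\phi$ in $C^2$. Then \eqref{pair}, divided by $\sqrt{Q_n}$, tends to $-\int h\cdot\Delta\phi=0$. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We will choose $\kappa$ small and then $c_0$ small. Constants denoted by $C$ depend on neither. We first prove (a).

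Let $Z'=\{s_0<\dots<s_n\}\subset Z$. For $t\in[s_0,s_n]$, let $s(t)$ be a nearest point of $Z'$, and put $\ell(t)=|t-s(t)|^{1/2}$ and $\xi(t)=x(s(t))$. Define
\begin{align*}
Q(t)&=\ell^{-2}\int_{B_{2\ell}(\xi)}|x-\xi|^2|\nabla v(t)|^2,\qquad p(t)=\|\dot v(t)\|_2+\ell^{-1}\sqrt{Q(t)},\\
G(t)&=\sup\{|\nabla v(x,t)|:\ |x-\xi(t)|>4\ell(t)\}.
\end{align*}
For $J=[a,b]=[s_{i-1},s_i]$, put
\[
d_J=\int_J\|\dot v\|_2^2,\qquad e_J=\sum_{s=a,b}\int_{B_{4\sqrt{|J|}}(x(s))}|\nabla v(s)|^2 .
\]

{\bf Step 1.} We claim that $Q\le Cc_0$ and
\begin{equation}\label{pe}
\int_Jp^2\le C(e_J+d_J)\le Cc_0,\qquad e_J\le C\int_JG^2+Cd_J .
\end{equation}
Apply \eqref{wass} with $s=s(t)$, where $\zeta$ is $|x-\xi|$ times a cut-off function for $B_{2\ell}\subset B_{3\ell}$. Since $\Sigma_s\subset\{\xi\}$, we get
\[
\ell^2Q\le C\int_{B_{3\ell}(\xi)}|x-\xi|^2|\nabla v(s)|^2+C\Big(\int_s^t\|\dot v\|_2\Big)^2+C\Big|\int_s^t\!\!\int_{B_{3\ell}(\xi)}|x-\xi|^2|\dot v|^2\Big| .
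\]
This gives $Q\le Cc_0$. Multiply by $\ell^{-4}$ and integrate over each half of $J$, where $|dt|=2\ell\,d\ell$. Fubini's theorem for the first and third terms, and Hardy's inequality for the second, give the first part of \eqref{pe}.

Next apply \eqref{wass} with the roles of $s(t)$ and $t$ exchanged. Take $\zeta=1$ on $B_{20\ell}(\xi)\setminus B_{10\ell}(\xi)$, supported in $B_{30\ell}(\xi)\setminus B_{5\ell}(\xi)$. By \eqref{locate}, $\mu_t(\zeta^2)\le C\ell^2G(t)^2$. Multiplying by $\ell^{-2}$ and integrating in the same way gives the second part of \eqref{pe}.

{\bf Step 2.} Write $\dot v-\Delta v=\cA$, where $\cA=A(v)(\nabla v,\nabla v)$. At each time, let $\chi$ be a cut-off function for $B_\ell(\xi)\subset B_{3\ell/2}(\xi)$. Put $g=\kappa p+C_\kappa\|\dot v\|_2$. Lemma \ref{weak}, rescaled, gives
\begin{equation}\label{inner}
\Big|\int\chi\cA\cdot\phi\Big|\le C\ell g\sum_{i=0}^3\ell^i\sup_{B_{2\ell}(\xi)}|\nabla^i\phi| .
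\end{equation}
By \eqref{locate}, the energy outside $B_{\ell/2}(\xi)$ is at most $Cc_0$. Let $\eta$ be $0$ on $B_{\ell/2}(\xi)$ and $1$ outside $B_\ell(\xi)$. The elliptic $L^2$ estimate and the inequality $\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$ give $\|\nabla(\eta\nabla v)\|_2\le Cp$, as in \cite{St}. By the Gagliardo-Nirenberg inequalities,
\begin{equation}\label{outer}
\|(1-\chi)\cA\|_2\le Cc_0^{1/2}p,\qquad\|(1-\chi)\cA\|_4\le Cp^{3/2}.
\end{equation}

{\bf Step 3.} We prove
\begin{equation}\label{Gbound}
\int_{s_0}^{s_n}G^2\le C_\kappa\big(E(v(s_0))+d\big).
\end{equation}
Let $\Gamma$ be the heat kernel, and suppose that $|x-\xi(t)|>4\ell(t)$ and $s<t$. If $t-s\le\ell(s)^2/100$, then $\ell(t)\ge0.99\,\ell(s)$ and
\[
|\xi(t)-\xi(s)|\le\tfrac1{10}\big(\ell(t)+\ell(s)+\sqrt{t-s}\big),
\]
so $|x-\xi(s)|\ge3\ell(s)$. Thus for every $s<t$, every $y\in B_{2\ell(s)}(\xi(s))$ and $i\le3$,
\[
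\ell(s)^i|\nabla^{i+1}\Gamma_{t-s}(x-y)|\le C(\ell(s)^2+t-s)^{-3/2}.
\]
Duhamel's formula, \eqref{inner} and \eqref{outer} now yield
\[
G(t)\le\|\nabla e^{(t-s_0)\Delta}v(s_0)\|_\infty+C\int_{s_0}^t\frac{\ell(s)g(s)\,ds}{(\ell(s)^2+t-s)^{3/2}}+C\int_{s_0}^t\frac{p(s)^{3/2}\,ds}{(t-s)^{3/4}} .
\]

We estimate the three terms in $L^2(dt)$. For the first, note that
\[
\|\nabla e^{t\Delta}f\|_\infty\le C\int_t^\infty s^{-1}\|\Delta e^{s\Delta/2}f\|_2\,ds .
\]
So Hardy's inequality bounds it by $CE(v(s_0))^{1/2}$. The second is a Marcinkiewicz integral. The adjoint of this operator is dominated pointwise by the Hardy-Littlewood maximal operator, so the term has norm at most $C\|g\|_{L^2}$. The third has norm at most $C\|p\|_{L^2}^{3/2}$ by the Hardy-Littlewood-Sobolev inequality.

Put $P_n=\|p\|_{L^2(s_0,s_n)}$. By \eqref{pe}, $P_n\le C\|G\|_{L^2}+C\sqrt d$. For small $\kappa$ we can absorb the term $C\kappa P_n$, and we obtain
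\[
P_n\le C_\kappa\big(E(v(s_0))+d\big)^{1/2}+CP_n^{3/2}.
\]
The same inequality holds for each initial part of $Z'$, and $P_i^2\le P_{i-1}^2+Cc_0$ by \eqref{pe}. If $c_0$ is small, induction on $i$ shows that $CP_i^{1/2}\le\frac12$ and $P_i\le2C_\kappa(E(v(s_0))+d)^{1/2}$. This gives \eqref{Gbound}.

{\bf Step 4.} We prove that for every $s_0\in Z$,
\begin{equation}\label{paid}
E(v(s_0))\le C_\kappa\big(d+E(v(T_+))\big).
\end{equation}
Translate so that $s_0=0$, and let $f=v(0)$. Use $\ell=\sqrt t$ and $\xi=x(0)$ on all of $(0,T_+)$. Step 1 gives $\int p^2\le C(E(f)+d)$, and Step 2 is unchanged. We have
\[
(e^{t\Delta}-e^{2t\Delta})f=e^{t\Delta}(f-v(t))+\int_0^te^{(2t-s)\Delta}\cA(s)\,ds .
\]
By duality, \eqref{inner} gives $\|e^{(2t-s)\Delta}(\chi\cA)(s)\|_2\le Cg(s)$. Together with \eqref{outer} and Hardy's inequality, this gives
\[
\int_0^{T_+}t^{-2}\|(e^{t\Delta}-e^{2t\Delta})f\|_2^2\,dt\le C(\kappa^2+c_0)E(f)+C_\kappa d .
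\]
By Plancherel's theorem, $E(f)$ is at most $C$ times the left side plus $CE(e^{T_+\Delta}f)$. The last term is absent if $T_+=\infty$. Otherwise it is at most $CE(v(T_+))+Cd$, because $\|f-v(T_+)\|_2^2\le T_+d$. So \eqref{paid} follows for small $\kappa$ and $c_0$. We now fix these two constants.

{\bf Step 5.} Define $\ell_Z$, $\xi_Z$ and $G_Z$ as before, using $Z$ in place of $Z'$. Take increasing finite sets $Z'$ whose union is dense in $Z$ and contains the endpoints of all gaps. Then $G_Z\le\liminf G$ almost everywhere. Fatou's lemma, \eqref{Gbound} and \eqref{paid} give
\begin{equation}\label{GZ}
\int_{\inf Z}^{\sup Z}G_Z^2\le C\big(d+E(v(T_+))\big).
\end{equation}

Let $a<b$ be any points of $Z$, and take $Z'=\{a,b\}$ and $J=[a,b]$. Then $\ell_Z\le\ell$ and $|\xi_Z-\xi|\le\ell/5$. So the second part of \eqref{pe} holds with $G_Z$ in place of $G$. Apply \eqref{balance} with $\phi=0$ on $B_{\sqrt{|J|}}(x(a))$ and $\phi=1$ outside $B_{2\sqrt{|J|}}(x(a))$. The support of $\phi$ misses $\Sigma$ during $J$. By \eqref{wass}, the energy on the support of $\nabla\phi$ stays below $C(e_J+d_J)$. Hence
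\begin{equation}\label{AC}
|F(b)-F(a)|\le C(e_J+d_J)\le C\int_a^b\big(G_Z^2+\|\dot v\|_2^2\big).
\end{equation}
Together with \eqref{paid} and \eqref{GZ}, this proves \eqref{BV}.

By \eqref{AC}, the function $F|_Z$, extended linearly over the gaps, is locally absolutely continuous. To prove \eqref{jump}, it remains to show that $F'=0$ almost everywhere on $Z$. Almost every $s\in Z$ is a Lebesgue point of $\dot v$ in $L^2(\R^2)$. It is also a limit of times $s'\in Z$ at which the equation holds and $\|\dot v(s')\|_2$ is bounded. The energy is small at these times, so $\Delta v(s')$ is bounded in $L^2$ and converges weakly to $\Delta v(s)$. Therefore
\[
\frac{E(v(s'))-E(v(s))}{s'-s}=-\int\frac{v(s')-v(s)}{s'-s}\cdot\big(\Delta v(s')+\Delta v(s)\big)\to-2\|\dot v(s)\|_2^2 .
\]
This proves (a).

{\bf Step 6.} Statement (b) is local in time, so fix $s_*\in Z$. As in \eqref{locate}, $\Sigma_{s_*}\cap U\subset\{x(s_*)\}$. Choose a small isothermal disc $B_{2R}\subset U$ centred at $x(s_*)$. Then choose an interval $I'\ni s_*$, with $|I'|$ much smaller than $R^2$, during which $\Sigma\cap U\subset B_{R/2}$.

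Let $\psi$ be a cut-off function for $B_R\subset B_{2R}$, and let $\bar v$ be the mean of $v(s_*)$ on $B_{2R}$. Put $\hat v=\psi(v-\bar v)$. For short $I'$, Poincar\'e's inequality gives $E(\hat v(s))\le Cc_0$ on $Z\cap I'$. Also $(\partial_t-\Delta)\hat v-\psi\cA$ is bounded, because $v$ is smooth on $U\setminus B_{R/2}$.

Now Steps 1--3 apply to $\hat v$ on $I'$, with $d$ replaced by $d+C_v|I'|\le2c_0$. If the domain is $M$, we use its heat kernel, which satisfies the same derivative bounds for $t\le1$. Lemma \ref{weak} is applied in the isothermal chart. Step 4 is not needed, since we only want $G_Z\in L^2$. Step 5 then applies to $E(\hat v)$. The difference $\int_U|\nabla v|^2-E(\hat v)$ involves only the region where $v$ is smooth, and differentiating it gives (b). \qed

\section{Monotonicity of the neck energy}\label{sec:mono}

\begin{thm}\label{mono}
For every cylinder, $V(\ba,\bb)\le0$. In particular, for $U=M$ the neck energy
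\[
\lim E_{\alpha_k}(u_k(t_k))-|M|-\cB(\bt)
\]
is a nonincreasing function of $\bt$.
\end{thm}

The second statement follows from the first, because $w\ge1$ and so $E_\alpha$ decreases by at least $D$.

In this section the energy of a set means the limit of the integrals of the unscaled density $e$ over it. The energy of a cylinder is the supremum of the energy of $U$ over all times in $[\ba,\bb]$. Let $\Lambda\in[0,\infty]$ be the infimum of the energies of disc cylinders with $V>0$.

\begin{lem}\label{divide}
In any cylinder, suppose that $\br\lesssim\brho$ and $0\le\bt-\bs\lesssim\br^2$. If all sets $B_{\br}(\bx)\cap U$ have energy at most $\Lambda'<\Lambda$ throughout $[\bs,\bt]$, then $V(\bs,\bt)\le0$.
\end{lem}

\begin{proof}
Suppose first that $\br\sim\brho$. The set $\Sigma$ is closed and has finite slices. So we can divide $[\bs,\bt]$ into finitely many intervals, during each of which $\Sigma\cap U$ lies in finitely many disjoint open discs of radius at most $\br$. These form disc cylinders of energy less than $\Lambda$, so they have $V\le0$. On the rest, $V=0$.

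Suppose next that $\br\ll\brho$. Profiles at scales $\gg\br$ are the same at $\bs$ and $\bt$, since $\|u_k(t_k)-u_k(s_k)\|_2\lesssim\br$. The boundary term vanishes. Every other nonconstant profile lies within a distance $\lesssim\br$ of the centre of exactly one equivalence class of frames of scale $\br$.

For the limit flow $v$ of such a frame, $\Sigma$ is bounded during the relevant time interval. This follows from \eqref{balance} and Lemma \ref{limit}(i), because $\mu_t$ has finite mass and $\dot v\in L^2$. Apply the first case to the disc of radius $R\br$. The boundary term tends to zero along some sequence $R\to\infty$, as $\dot v\cdot\nabla v$ is integrable. Different classes use disjoint parts of the dissipation, so we may sum over them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
We first show that $\Lambda=\infty$. Suppose not. Choose $c>0$ much smaller than $c_0$, and much smaller than $\Lambda$ if $\Lambda>0$. Take a disc cylinder with $V(\ba,\bb)>0$ and energy less than $\Lambda+c$. By dividing the time interval, we may assume
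\[
\lim\int_{a_k}^{b_k}\!\!\int_U2\alpha w|\dot u_k|^2\le c .
\]

{\bf Step 1.} Say that $\bt$ is \emph{concentrated at scale} $\br\lesssim\brho$ if some disc in $U$ of radius $\ll\br$ has energy at least $\Lambda-2c$ at time $\bt$. The rest of $U$ then has energy at most $3c$. If $\Lambda=0$, every time is concentrated.

If $\bt$ is not concentrated at scale $\br$, then there is $\delta>0$ such that
\begin{equation}\label{spread}
V(\bs,\bt)\le0\qquad\text{whenever }0\le\bt-\bs\le\delta\br^2 .
\end{equation}
Indeed, by a diagonal argument there is $\delta'>0$ such that all discs of radius $2\delta'\br$ have energy less than $\Lambda-2c$ in $U$ at time $\bt$. By \eqref{energy}, discs of radius $\delta'\br$ have energy at most $\Lambda-c/2$ for a time $\delta\br^2$ before. Near $\partial U$ this holds for small $\delta'$ by the gradient bound. Now apply Lemma \ref{divide}.

Suppose that $\Lambda>0$ and that $\bt,\bt'$ are concentrated at scale $\br$, with centres $\bx,\bx'$ and with $|\bt-\bt'|\lesssim\br^2$. Then
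\begin{equation}\label{centres}
d(\bx,\bx')\le\tfrac1{10}|\bt-\bt'|^{1/2}+o(\br).
\end{equation}
When $\br\sim\brho$, we claim this only for small $|\bt-\bt'|/\brho^2$. To see it, take a cut-off function of radius $R$ which separates the two discs. Its weighted energy changes by at least $\Lambda-5c$. By \eqref{energy}, it changes by at most $c+CR^{-1}(c\Lambda|\bt-\bt'|)^{1/2}$. Since $c/\Lambda$ is small, \eqref{centres} follows.

{\bf Step 2.} By Lemma \ref{cont}, $V(\ba,\bt)$ is an upper semicontinuous function of $\sigma(\bt)$, and it equals its upper limit from the left. For $0<y<V(\ba,\bb)$, let $\sigma_y$ be the least clock value at which it is at least $y$. Choose $\bt_y$ with $\sigma(\bt_y)=\sigma_y$. Then $\bt_y$ increases with $y$, and
\begin{equation}\label{level}
V(\ba,\bt_y)=y .
\end{equation}

Consider the inequivalent space-time frames in $U$ of scale $\ll\brho$ whose limit flows dissipate energy during $[\ba,\bb]$. By \eqref{sums} there are at most countably many. Call their flows $v_1,v_2,\dots$ and their scales $\br_j$, and put $\br_0=\brho$. For $j\ge0$, let $I_j$ be the open interval corresponding to $(\ba,\bb)$ in the time of $v_j$. Let $s_j(y)\in[-\infty,\infty]$ correspond to $\bt_y$.

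Any other frame of scale $\br\ll\brho$ at time $\bt_y$ is of one of two kinds. Either $\br^2\gg\bb-\ba$, and its profile does not depend on $y$. Or its flow is static on an interval, and its profile is harmonic. Therefore
\begin{equation}\label{decomp}
\cB(\bt_y)=\text{const}+\int_U|\nabla v_0(s_0(y))|^2+\sum_{j\ge1}E(v_j(s_j(y)))+b(y),\qquad b(y)\in\cE,
\end{equation}
where terms with $s_j(y)=\pm\infty$ are zero.

{\bf Step 3.} Fix $j\ge0$. Suppose that $s_j(y)\in I_j$ and that $\bt_y$ is not concentrated at scale $\br_j$. By \eqref{spread} and the minimality of $\sigma_y$, the clock equals $\sigma_y$ on some interval $[\bt_y-\delta\br_j^2,\bt_y]$. These intervals are disjoint for different $y$, and they have positive length in the time of $v_j$. So this happens for only countably many $y$. Remove these values for all $j$, and call the remaining set $Y$.

Let $Z_j$ be the closure in $I_j$ of $s_j(Y)\cap I_j$. Then $v_j$ and $Z_j$ satisfy the hypotheses of Proposition \ref{key}, part (b) for $j=0$ and part (a) for $j\ge1$. Indeed, let $x(s)$ be the limit of the centres from Step 1, extended to $Z_j$ by \eqref{centres}. If $\Lambda=0$, or if the centres go to infinity in this frame, take $x(s)$ constant instead. By \eqref{energy}, the mass outside $x(s)$ is at most $5c\le c_0$.

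For $j\ge1$, put
\[
d_j(y)=\int_{I_j\cap\{t<s_j(y)\}}\|\dot v_j\|_2^2,\qquad F_j(y)=E(v_j(s_j(y)))+2d_j(y).
\]
Define $d_0$ and $F_0$ in the same way on $U$, including in $F_0$ the boundary term of Proposition \ref{key}(b).

Each gap of $Z_j$ corresponds to a jump of the monotone function $s_j$. Also, $F_j$ is constant before $s_j$ enters $I_j$ and after it leaves. By \eqref{jump} and \eqref{BV}, for $j\ge1$ there is a purely atomic measure $\pi_j$ such that
\[
|F_j(y')-F_j(y)|\le\pi_j([y,y'])\qquad(y<y'\text{ in }Y).
\]
Its mass is at most $C$ times the sum of $\int_{I_j}\|\dot v_j\|_2^2$ and the energies of $v_j$ at the finite endpoints of $I_j$. These endpoints give distinct profiles at $\ba$ and at $\bb$. So by \eqref{sums}, $\pi=\sum_{j\ge1}\pi_j$ is a finite purely atomic measure. Its derivative vanishes almost everywhere. Hence $\sum_{j\ge1}F_j$ has derivative zero, relative to $Y$, at almost every point. By Proposition \ref{key}(b), the same is true of $F_0$.

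{\bf Step 4.} From \eqref{level} and \eqref{decomp},
\[
b(y)=\text{const}-y-\Big(D(\ba,\bt_y)-2\sum_{j\ge0}d_j(y)\Big)-\sum_{j\ge0}F_j(y).
\]
The expression in parentheses is nondecreasing, by \eqref{sums}. So for almost every $y\in Y$,
\[
|b(y')-b(y)|\ge\tfrac12|y'-y|\qquad\text{for all }y'\in Y\text{ near }y .
\]
Thus $b$ has a Lipschitz inverse on some subset of $Y$ of positive outer measure. Since $b(Y)\subset\cE$, this contradicts Lemma \ref{sard}. We conclude that $\Lambda=\infty$.

{\bf Step 5.} It remains to treat $U=M$. By Lemma \ref{divide}, $V(\bs,\bt)\le0$ whenever $0\le\bt-\bs\lesssim1$. Suppose that $V(\ba,\bb)>0$, and define $\sigma_y$ and $\bt_y$ as in Step 2. Then $\bt_y-\ba\gg1$ and $V(\bt_y-1,\bt_y)\le0$. By the minimality of $\sigma_y$, there is no dissipation on $[\bt_y-1,\bt_y]$. So all profiles at $\bt_y$, including the one on $M$, are harmonic. Hence
\[
\cB(\bt_y)=\cB(\ba)-y-\sigma_y\in\cE
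\]
for every $y$. This function of $y$ has a Lipschitz inverse, which again contradicts Lemma \ref{sard}.
\end{proof}

\section{The energy identity and an application}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_k=u_{\alpha_k}$. By the Bochner inequality \cite[Lemma 2.3]{HY} and the maximum principle, there is $t_*>0$ such that $\nabla u_k$ is uniformly bounded on $M\times[0,2t_*]$. The linear $L^8$ estimates then give $C^1$ convergence in space, uniformly for $t\le t_*$. This proves \eqref{identity} when $t_k\le t_*$, and it shows that the neck energy vanishes at $t_*$. For $\bt\ge t_*$, Theorem \ref{mono} and \eqref{sums} give
\[
\lim E_{\alpha_k}(u_k(t_k))-|M|\le\cB(\bt)\le\lim E(u_k(t_k))\le\lim E_{\alpha_k}(u_k(t_k))-|M| .
\]
This is \eqref{identity}, after we pass to a subsequence realizing these limits and all the nonconstant profiles. If $\|\dot u_k(t_k)\|_2$ is bounded, the profiles are harmonic by Lemma \ref{limit}(iii). Each has energy at least $\varepsilon_0$, so there are finitely many.

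Suppose that (ii) fails. Then there are $\delta>0$ and points $(x_k,t_k)$ such that
\[
K_k=|\nabla u_k(x_k,t_k)|=\max_{M\times[0,t_k]}|\nabla u_k|,\qquad(1+K_k^2)^{\alpha_k-1}\ge1+\delta .
\]
In particular $K_k\to\infty$. In the frame $(x_k,1/K_k)$, the gradients are bounded by $1$ up to time $t_k$, so they are uniformly H\"older continuous there. Hence $|\nabla u_k(t_k)|\ge K_k/2$ on a disc of radius $c/K_k$. On this disc $w\ge1+\delta/2$ for large $k$. Therefore
\[
E_{\alpha_k}(u_k(t_k))-|M|-E(u_k(t_k))=\int_M(w-1)(1+|\nabla u_k(t_k)|^2)\ge c'\delta ,
\]
which contradicts \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defect}]
By \eqref{energy}, for smooth $\phi$ the functions $t\mapsto\int\phi\,e(t)$ have uniformly bounded variation on bounded intervals. Helly's theorem gives a subsequence along which the measures converge for every $t$. The limit flow at scale $1$ is the weak solution $u$, and $\nu_t=\mu_t-|\nabla u(t)|^2dx$ is supported in the finite set $\Sigma_t$.

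The monotone function $\mu_t(M)$ is continuous outside a countable set. At a point of continuity, the dissipation on $[t-\delta,t+\delta]$ tends to zero with $\delta$. So every limit flow of scale $\ll1$ at time $t$ is static, and every profile is a harmonic sphere. By \eqref{sums}, $\nu_t(\{p\})$ is at least the total energy of the profiles at $p$. By \eqref{identity}, the sums of these two quantities over all $p$ are equal. This proves (i).

For (ii), take $0\le\phi\in C_c^\infty(\Omega)$ and subtract the classical local energy identity of $u$ from \eqref{balance}. This leaves $\nu_t(\phi)-\nu_s(\phi)=-\gamma_{s,t}(\phi)\le0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For fixed $\alpha$, the convergence to $\bar u_\alpha$ is smooth \cite{HY}. Choose $t_k$ so that $u_{\alpha_k}(t_k)$ is within $1/k$ of $\bar u_{\alpha_k}$ in $C^2$, their $\alpha_k$-energies differ by at most $1/k$, and $\|\dot u_{\alpha_k}(t_k)\|_2\le1/k$. The two sequences then have the same weak limit and the same profiles. By Lemma \ref{limit}(iii) these are all harmonic, and Theorem \ref{main}(i) gives the identity.
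\end{proof}

\begin{thebibliography}{99}
\bibitem{BR} C. Bayer, A.M. Roberts: Energy identity and no neck property for $\varepsilon$-harmonic and $\alpha$-harmonic maps into homogeneous target manifolds, arXiv:2502.08451.
\bibitem{CT} J.Y. Chen, G. Tian: Compactification of moduli space of harmonic mappings, Comment. Math. Helv., {\bf 74} (1999), 201--237.
\bibitem{DT} W.Y. Ding, G. Tian: Energy identity for a class of approximate harmonic maps from surfaces, Comm. Anal. Geom., {\bf 3} (1995), 543--554.
\bibitem{GZ} R. Gao, M. Zhu: Bubble tree convergence for $\alpha$-harmonic maps with free boundaries and applications to geometric flows, arXiv:2612.37409.
\bibitem{G} P. G\'erard: Description du d\'efaut de compacit\'e de l'injection de Sobolev, ESAIM Control Optim. Calc. Var., {\bf 3} (1998), 213--233.
\bibitem{HY} M.-C. Hong, H. Yin: On the Sacks-Uhlenbeck flow of Riemannian surfaces, arXiv:1007.3052.
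\bibitem{Ja} S. Jaffard: Analysis of the lack of compactness in the critical Sobolev embeddings, J. Funct. Anal., {\bf 161} (1999), 384--396.
\bibitem{JLS} J. Jendrej, A. Lawrie, W. Schlag: Continuous in time bubble decomposition for the harmonic map heat flow, arXiv:2304.05927.
\bibitem{J} J. Jost: Two-dimensional geometric variational problems, Wiley, 1991.
\bibitem{La} T. Lamm: Energy identity for approximations of harmonic maps from surfaces, Trans. Amer. Math. Soc., {\bf 362} (2010), 4077--4097.
\bibitem{LZ} J. Li, X. Zhu: Energy identity and necklessness for a sequence of Sacks-Uhlenbeck maps to a sphere, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, {\bf 36} (2019), 103--118.
\bibitem{LLW} Y.X. Li, L. Liu, Y.D. Wang: Blowup behavior of harmonic maps with finite index, Calc. Var. Partial Differential Equations, {\bf 56} (2017).
\bibitem{LW1} Y.X. Li, Y.D. Wang: A weak energy identity and the length of necks for a sequence of Sacks-Uhlenbeck $\alpha$-harmonic maps, Adv. Math., {\bf 225} (2010), 1134--1184.
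\bibitem{LW2} Y.X. Li, Y.D. Wang: An example of $\alpha$-harmonic map sequence for which energy identity is not true, arXiv:1303.2862.
\bibitem{LinW} F.H. Lin, C.Y. Wang: Harmonic and quasi-harmonic spheres, Part III, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, {\bf 19} (2002), 209--259.
\bibitem{P} T. Parker: Bubble tree convergence for harmonic maps, J. Differential Geom., {\bf 44} (1996), 595--633.
\bibitem{Q} J. Qing: On singularities of the heat flow for harmonic maps from surfaces into spheres, Comm. Anal. Geom., {\bf 3} (1995), 297--315.
\bibitem{R} M. Rupflin: An improved uniqueness result for the harmonic map flow in two dimensions, Calc. Var. Partial Differential Equations, {\bf 33} (2008), 329--341.
\bibitem{SU} J. Sacks, K. Uhlenbeck: The existence of minimal immersions of $2$-spheres, Ann. of Math., {\bf 113} (1981), 1--24.
\bibitem{Si} L. Simon: Theorems on regularity and singularity of energy minimizing maps, Birkh\"auser, 1996.
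\bibitem{St} M. Struwe: On the evolution of harmonic mappings of Riemannian surfaces, Comment. Math. Helv., {\bf 60} (1985), 558--581.
\bibitem{T} P. Topping: Winding behaviour of finite-time singularities of the harmonic map heat flow, Math. Z., {\bf 247} (2004), 279--302.
\end{thebibliography}
\end{document}
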